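\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Parameter Inference in Non-linear Dynamical Systems via Recurrence Plots:\\ Explicit Estimators and Sharp Error Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convolutional neural networks can infer the control parameter of the logistic and standard maps from binary recurrence plots, with errors of a few hundredths and no guarantee of convergence. In this study, we replace the network by explicit estimators that need no training, and we prove how accurate they are. For almost every chaotic logistic map, one $T\times T$ plot of sufficiently small recurrence rate determines the parameter to within $T^{-2}$, up to a power of $\ln T$, although the threshold and the initial condition are unknown. Every recurrence rate below $25\%$ is allowed when the attractor has a single band. The exponent $2$ is optimal among estimators that work for all thresholds. If the initial condition is known, the error falls to $\exp[-T/(\ln T)^7]$. For periodic dynamics the conclusion is reversed: a plot of small fixed recurrence rate is locally independent of the parameter, so no method converges. For the standard map, we give an estimator that converges on almost every chaotic orbit in the limit of long plots and small recurrence rates. All results are analytical.

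\begin{description}
\item[Keywords] Chaos; Recurrence Plots; parameter inference; logistic map; standard map.
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

A non-linear map can pass from periodic to chaotic motion under a very small change of its control parameter. Recovering that parameter from observations is therefore a basic step in characterising the dynamics, and it becomes harder when the observations are coarse. A Recurrence Plot (RP) \cite{Eckmann,Marwan} is an extreme case, since it records only which pairs of states are closer than a threshold. It is often built with a prescribed density of black pixels, so that even the threshold is unknown.

Lober, Palmero and Rodrigues \cite{Lober} showed that such images still carry the parameter. They trained Convolutional Neural Networks (CNNs) on $4\times10^4$ plots of length $T=100$. The root mean squared errors were between $0.02$ and $0.06$ for the logistic map, and between $0.035$ and $0.068$ for the standard map. Longer plots did not improve their networks, and they regarded chaos as an obstacle to inference. Their experiments leave open whether these errors come from the network or from the plot.

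In parallel, the information content of RPs has been studied for its own sake. Thiel, Romano and Kurths \cite{Thiel} recovered the rank order of a scalar series from its RP. Hirata, Horai and Aihara \cite{Hirata} reconstructed distances from shortest paths in the recurrence graph. Robinson and Thiel \cite{Robinson} proved that, under a separation condition, the complete recurrence relation determines the dynamics up to topological conjugacy. None of these works bounds the error in a parameter inferred from a finite plot.

Parameter inference has also been studied for other kinds of data. Wu, Hu and Zhang \cite{Wu} estimate the parameter of a unimodal map from its symbolic sequence, by matching the extreme word with a kneading sequence, and Arroyo, Alvarez and Amig\'o \cite{Arroyo} use order patterns. For noisy real-valued series, Hung \cite{Hung} traced the information to a few sensitive parts of the orbit and reported an inverse-square law numerically. Horbelt and Timmer \cite{Horbelt} found both power laws and exponential laws. We borrow the use of rank order, graph distances and extreme words from these works. The idea of imitating an orbit by a shadowing one comes from Refs.~\cite{Hammel,Hung}.

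Our study gives, to our knowledge, the first error bounds for parameter inference from a finite binary RP. For chaotic logistic maps we construct an estimator with error $T^{-2}$ up to logarithms, and we prove a lower bound with the same exponent. We obtain a nearly exponential rate when the initial condition is known. We also show that, at small recurrence rates, it is chaos that makes inference possible. For the standard map we prove the convergence of a second estimator.

Section~\ref{sec:method} describes the plots, the models and the estimators. Section~\ref{sec:results} states and discusses the results, and Sec.~\ref{sec:concl} summarises them together with their limitations. The proofs are in Appendices~\ref{app:read}--\ref{app:std}.

\section{Methodology and Models}\label{sec:method}

This section first fixes the definition of the plots. It then introduces the two maps, with the published facts that we use, and ends with the estimators. ``Almost every'' refers to Lebesgue measure, which is denoted by $|\cdot|$.

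\subsection{Recurrence Plots}

Given states $U_0,\dots,U_{T-1}$ and a threshold $\varepsilon$, set $R_{ij}=1$ if $\|U_i-U_j\|\le\varepsilon$ and $R_{ij}=0$ otherwise. The recurrence rate is $RR=T^{-2}\sum_{i,j}R_{ij}$. As in Ref.~\cite{Lober}, the \emph{fixed-rate plot of level $p$} takes for $\varepsilon$ the $\lfloor pM\rfloor$-th smallest of the $M=T(T-1)/2$ pairwise distances.

Suppose the orbit is typical for an absolutely continuous measure. The empirical distribution of the distances then converges to a continuous one. Hence, at level $p$, we have $RR\to p$ and $\varepsilon$ stays away from zero.

We view $R$ as a graph on the set of times, with graph distance $d$. Two times are \emph{twins} if their rows are equal.

\subsection{Dynamical systems}

\subsubsection{The logistic map}

Let $x_{t+1}=rx_t(1-x_t)$ with $r\in[3,4]$. Following Ref.~\cite{Lober}, we use $U_t=(x_t,x_{t+1})$ and the Euclidean norm. The variable $z=r(\frac12-x)$ ranges over $I=[-r/2,r/2]$ and obeys
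\begin{equation}
z_{t+1}=P(z_t)=z_t^2+c,\qquad c=\frac r2-\frac{r^2}4\in\Big[-2,-\frac34\Big].
\end{equation}
Since $1\le|dc/dr|\le3/2$, errors in $c$ and in $r$ are comparable. The embedded states lie on a parabola, and
\begin{equation}
R_{ij}=1\iff\rho(z_i,z_j)\le\eta:=r\varepsilon,\qquad \rho(z,w)=|z-w|\sqrt{1+(z+w)^2}.
\end{equation}
Write $D_t(z)=(P^t)'(z)$, $\xi_t(c)=P^t(c)$ and $\theta_t(c)=\prod_{j\le t}\sgn\xi_j(c)$. The kneading sequence $(\theta_t(c))_{t\ge0}$ is non-decreasing in $c$ for the lexicographic order \cite{Milnor}.

Almost every $r$ without an attracting cycle has the five properties below, for some $b,C>0$ and $\Lambda>1$. We call such an $r<4$ \emph{chaotic}.
\begin{itemize}
\item[(F1)] $|D_t(c)|$ grows exponentially, and $|\xi_t|\ge b(t+1)^{-2}$ \cite{Avila}.
\item[(F2)] $|D_t(z)|\ge b\Lambda^t\min_{0\le j<t}|P^j(z)|$ for all $z\in I$ and $t\ge1$ \cite{Nowicki,Sands}.
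\item[(F3)] $|\{z\in I:|P^t(z)|\le s\}|\le Cs$ for all $t$ and $s$ \cite{Strien}.
\item[(F4)] Almost every orbit enters an attractor made of $n$ disjoint closed intervals $B_0,\dots,B_{n-1}$, the \emph{bands}, which $P$ permutes cyclically. The left end of $B_0$ is $c$, and $0$ is interior to $B_{n-1}$. The attractor carries an ergodic absolutely continuous probability $\mu$ whose density is bounded below on it \cite{Keller}. The normalised restriction $\mu_B$ to a band satisfies \cite{KN,Young}
\[
\Big|\int\phi\cdot(\psi\circ P^{nt})\,d\mu_B-\int\phi\,d\mu_B\int\psi\,d\mu_B\Big|\le C\Lambda^{-t}\|\phi\|_{\rm Lip}\|\psi\|_\infty .
\]
\item[(F5)] $\sum_{t\ge0}1/D_t(c)\ne0$ \cite{Levin}.
\end{itemize}
Properties (F2)--(F5) follow from the exponential growth in (F1), once the countably many parameters with touching bands are removed. The single-band case $n=1$ consists of the chaotic $r>3.678\ldots$ that lie outside all renormalisation windows.

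\subsubsection{The standard map}

The standard map $f$ acts on the torus by
\begin{equation}
p_{t+1}=p_t+k\sin q_t,\qquad q_{t+1}=q_t+p_{t+1}+\pi\pmod{2\pi},
\end{equation}
and here $U_t=(q_t,p_t)$. Distances may be measured on the torus or in the square $[0,2\pi)^2$. An orbit is \emph{chaotic} if its Lyapunov exponent is positive. Up to a null set, the chaotic orbits form a countable union of ergodic components of positive area \cite{Pesin}.

\subsection{Estimators}

For the logistic map, put $L_0=\lceil\sqrt{\ln T}\,\rceil$ and $L=\lceil(\ln T)^2\rceil$, and delete the rows and columns with $t<L_0$. The estimator $\hat r$ uses only the remaining matrix. It returns an arbitrary value if some step cannot be carried out.

\emph{Step 1 (order).} Let $n$ be the number of connected components. In each of them, arrange the twin classes along a line so that the set of neighbours of every time, itself included, is a run of consecutive classes. When such an arrangement of a connected graph exists, it is unique up to reversal and can be found in linear time \cite{Roberts,Deng}.

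\emph{Step 2 (fold).} The \emph{depth} of a time is the smaller of the numbers of times lying strictly on its two sides within its component. At each of the $2n$ ends, pick an outermost time $t>L_0$. Among these, let $t_0$ maximise the depth of $t-1$. Let $Z_j$ be the component containing the times congruent to $t_0+j$ modulo $n$. Orient $Z_0$ so that $t_0$ is on the left.

\emph{Step 3 (bands; omitted if $n=1$).} Let $H$ be the largest graph distance from $t_0-1$ within $Z_{n-1}$, and let $h=\lfloor H^{7/8}\rfloor$. For $a=1,2$, choose $i_a<T-1$ with $d(t_0-1,i_a)=ah$, and put $y_a=d(t_0,i_a+1)$. Let $\tilde c\in[-2,-\frac34]$ minimise
\begin{equation}\label{eq:pilot}
\Big|\Gamma(\tilde c)-\frac{h^2(y_2-4y_1)}{12y_1^3}\Big|,\qquad \Gamma(c)=-\frac{4}{3(1+4c^2)}+\frac{2c}{(1+4c^2)^2}.
\end{equation}
For $j=0,\dots,n-2$, give all $t\in Z_j$ the sign $\hat s_t=\sgn\xi_j(\tilde c)$. Take a leftmost $t<T-1$ in $Z_j$. Orient $Z_{j+1}$ so that $t+1$ is in its left half if $\hat s_t=1$, and in its right half otherwise.

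\emph{Step 4 (selection).} For $t\in Z_{n-1}$, put $\hat s_t=-1$ if $t$ is strictly to the left of $t_0-1$, and $\hat s_t=1$ otherwise. Among the $t\in Z_0$ with $L_0<t<T-L$, let $\mathcal T_0$ be the set of leftmost ones. Put $\hat\theta_{-1}=1$. For $j=0,\dots,L-1$, choose any $t\in\mathcal T_j$ and set $\hat\theta_j=\hat\theta_{j-1}\hat s_{t+j}$. Then keep in $\mathcal T_{j+1}$ those $t\in\mathcal T_j$ for which $t+j+1$ is leftmost (if $\hat\theta_j=1$) or rightmost (if $\hat\theta_j=-1$).

\emph{Step 5 (bisection).} Compute, to accuracy $T^{-3}$,
\begin{equation}
\hat c=\sup\big\{c'\in[-2,-\tfrac34]:(\theta_j(c'))_{j<L}\le(\hat\theta_j)_{j<L}\big\},\qquad \hat r=1+\sqrt{1-4\hat c}.
\end{equation}

These steps take $O(T^2)$ arithmetic operations, the same order as reading the plot. Step 4 is the source of the accuracy. The plot orders the states only down to a scale of about $1/T$, but the dynamics magnifies the differences between twins until they become visible.

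If $x_0$ is known, we add one step, for which we claim no running time.

\emph{Step 6 (known initial condition).} Choose $t_1\in\mathcal T_L$, and recompute the signs on $Z_{n-1}$ with $t_1-1$ in place of $t_0-1$. Let $\tilde r$ be any parameter within $T^{-3/2}$ of $\hat r$ whose orbit from $x_0$ has $\sgn z_t=\hat s_t$ for all $L_0\le t\le T/(\ln T)^6$.

For the standard map, we use the overlap of consecutive rows and a model function for it:
\begin{equation}
\chi_t=\frac{\sum_{j<T-1}R_{tj}R_{t+1,j+1}}{\sum_{j<T-1}R_{tj}},\qquad
g_k(q)=\frac2\pi\arcsin\frac{2}{\sqrt{2(k\cos q+\frac12)^2+\frac92}}.
\end{equation}
Let $\Sigma_k\subset\mathbb R^3$ be the set of triples $(g_k(q_-),g_k(q),g_k(q_+))$ with $q_++q_-=2q+k\sin q$ modulo $2\pi$. Given a compact interval $\mathcal K\subset(0,\infty)$, let $\hat k$ minimise
\begin{equation}\label{eq:obj}
\frac1T\sum_{t=1}^{T-3}\dist\big((\chi_{t-1},\chi_t,\chi_{t+1}),\Sigma_{k'}\big)\qquad\text{over }k'\in\mathcal K.
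\end{equation}

\section{Results and discussions}\label{sec:results}

Our main result concerns the logistic map when neither the threshold nor the initial condition is known.

\begin{theorem}\label{thm:upper}
Let $r$ be chaotic. There are $p_0>0$ and $A<\infty$, depending only on $r$, with $p_0=1/4$ if the attractor has a single band, such that the following holds. For almost every $x_0$ and all sufficiently large $T$, every plot with $\varepsilon\ge1/\ln T$ and $RR<p_0$ gives
\[
|\hat r-r|\le\frac{(\ln T)^A}{T^2}.
\]
\end{theorem}

The threshold may depend on the orbit in any way. In particular, the theorem covers fixed-rate plots of every level $p<p_0$. For a single band this includes the level $20\%$ used in Ref.~\cite{Lober}. In this regime, the failure of the CNN to gain from longer plots is therefore not a limitation of the plots themselves.

The next result limits every method, including networks of any size.

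\begin{theorem}\label{thm:lower}
Draw $r$, $x_0$ and $\varepsilon$ independently and uniformly from the chaotic parameters, from $[0,1]$ and from an interval $[\varepsilon_1,\varepsilon_2]$. Let $r^*_T$ be any measurable function of the plot and of $\varepsilon$, and let $h_T\to\infty$. Then
\[
\operatorname{Prob}\Big(|r^*_T-r|\le\frac1{h_TT^2\ln T}\Big)\longrightarrow0 .
\]
\end{theorem}

Small constant thresholds satisfy the hypotheses of Theorem~\ref{thm:upper}. Thus $\hat r$ is optimal, up to logarithms, among estimators that must work for all such thresholds.

Reference~\cite{Lober} argues that an inferred parameter, together with a known initial condition, allows the evolution to be reconstructed. Knowing the initial condition in fact changes the rate of inference itself.

\begin{theorem}\label{thm:known}
Under the hypotheses of Theorem~\ref{thm:upper}, for almost every $x_0$ and all sufficiently large $T$,
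\[
|\tilde r-r|\le\exp\big[-T/(\ln T)^7\big].
\]
Conversely, fix $x_0$ and a level $p$. Any estimator based on the fixed-rate plot has error above $3^{-T}$ for almost every $r$ and all sufficiently large $T$.
\end{theorem}

Since $|\partial x_t/\partial r|\le4^t$, the parameter $\tilde r$ reproduces the true orbit with vanishing error for $t\le T/(\ln T)^8$. Periodic dynamics behaves in the opposite way.

\begin{theorem}\label{thm:periodic}
For almost every $(r,x_0)$ whose orbit converges to an attracting cycle of period $n$, there is a neighbourhood $\mathcal U$ of $(r,x_0)$ with the following property. For every $0<p<1/n$ and all sufficiently large $T$, the fixed-rate plot of level $p$ is the same at all points of $\mathcal U$. Hence, at level $p$, any estimator converges to $r$ only on a null set of the pairs $(r,x_0)$ with $n<1/p$.
\end{theorem}

At level $20\%$ this applies throughout $3<r<3.544$, which is more than half of the range studied in Ref.~\cite{Lober}. Together, Theorems~\ref{thm:upper} and \ref{thm:periodic} give a dichotomy. \emph{For almost every $(r,x_0)$ with $r\in[3,4]$, and every sufficiently small level, the plot determines $r$ as $T\to\infty$ if and only if the dynamics is chaotic.}

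For the standard map, we obtain convergence without a rate.

\begin{theorem}\label{thm:std}
Let $k\in\mathcal K$. For almost every initial condition with a chaotic orbit, the estimator computed from the fixed-rate plot of level $p$ satisfies
\[
\lim_{p\to0}\ \limsup_{T\to\infty}|\hat k-k|=0 .
\]
\end{theorem}

The estimator $\hat k$ does not need the initial condition, and the orbit need not start near the unstable fixed point. Recent preprints show that chaotic orbits fill positive area for all sufficiently large $k$ \cite{OpenAI,Slij}. For the range $k\le2$ of Ref.~\cite{Lober}, positive area is seen numerically, but we know of no proof. Theorem~\ref{thm:std} does not rely on those preprints.

\section{Conclusions}\label{sec:concl}

We have shown that the control parameter can be read from a binary RP without training, and we have determined the error exponent for the logistic map. A chaotic orbit gives an error of order $T^{-2}$ up to logarithms, and a nearly exponentially small error when its initial condition is known. A periodic orbit, at a small fixed recurrence rate, leaves an error that no length of plot can remove. The parameter of the standard map is recovered from the overlaps of consecutive rows.

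These results have limitations. They are asymptotic, with constants that depend on the orbit, and we have made no numerical comparison with the CNN at $T=100$. For several bands, the admissible recurrence rate depends on $r$ and may be below $20\%$. Theorem~\ref{thm:lower} concerns thresholds chosen independently of the orbit, and we have not proved it for one prescribed level. Removing these restrictions, finding the exact power of $\ln T$, and obtaining a rate for the standard map are natural next steps.

\appendix

\section{Reading the orbit from the plot}\label{app:read}

Below, $b$ and $C$ denote positive constants that may change from line to line. They never depend on $T$ or on the threshold. In Appendices~\ref{app:read} and \ref{app:upper}, $r$ is chaotic.

We start with the geometry of $\rho$. We have $\frac12\partial_w\rho^2=(w-z)[1+2w(z+w)]$. Where the bracket vanishes, $\rho^2=(1+u)^3/u^2\ge27/4$ with $u=4w^2$. So $\rho(z,\cdot)$ has no critical value in $(0,5/2]$. For $\eta\le5/2$, the set $\{w:\rho(z,w)\le\eta\}$ is therefore an interval $[S^{-1}(z),S(z)]$, and
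\[
S'(z)=\frac{1+2z(z+w)}{1+2w(z+w)},\qquad w=S(z).
\]
By compactness, $S'$ lies between two positive absolute constants whenever $z$ or $w$ is in $[-2,2]$.

The parabola over $[-2,2]$ has length $2\sqrt{17}+\frac12\operatorname{arsinh}4<9.3$. Cutting it into $m$ equal arcs and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:small}
RR<1/m\ \Longrightarrow\ \eta<9.3/m .
\end{equation}
In particular, $RR<1/4$ implies $\eta<5/2$.

Put $\omega_0=(\ln T)^3/T$.

\begin{lemma}\label{lem:cover}
For almost every $z_0$ and all large $T$, every interval of length $\omega_0$ in the attractor contains a point $z_t$ with $T/3\le t\le2T/3$.
\end{lemma}

\begin{proof}
Choose $O(T)$ intervals of length $\omega_0/2$ in the attractor, so that each interval of the statement contains one of them. Let $J\subset B$ be one. Take $0\le\phi\le1$ equal to $1$ outside $J$, with $\|\phi\|_{\rm Lip}\le T$ and $\int\phi\,d\mu_B\le1-b\omega_0$. With $K=\lceil C\ln T\rceil$ and $C$ large, repeated use of (F4) gives
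\[
\int\prod_{i<m}\phi\circ P^{niK}\,d\mu_B\le(1-b\omega_0)^m+mT^{-5}.
\]
Take $m$ of order $T/\ln T$. By invariance, the $\mu$-probability of missing $J$ at all times in $[0.35T,0.6T]$ is $O(T^{-4})$. A union bound and the Borel--Cantelli lemma show that $\mu$-almost every orbit visits all the chosen intervals in this window, for large $T$. Almost every $z_0$ reaches such an orbit in finite time.
\end{proof}

\begin{lemma}\label{lem:read}
There are $p_0>0$, equal to $1/4$ for a single band, and $\omega=C\omega_0$ such that the following holds for almost every $z_0$, all large $T$, and all plots with $\varepsilon\ge1/\ln T$ and $RR<p_0$. The components are $Z_j=\{t\ge L_0:z_t\in B_j\}$, and their twin classes are ordered by increasing $z_t$. Twins satisfy $|z_i-z_j|\le\omega$. In Step 4, $\hat s_t=\sgn z_t$ whenever $|z_t|\ge3\sqrt\omega$.
\end{lemma}

\begin{proof}
\emph{Components and order.} For large $T$, all retained points lie in the attractor. If $n\ge2$, use Eq.~(\ref{eq:small}) to choose $p_0$ so that $\eta$ is smaller than every gap between bands and than a third of every band. Spatially consecutive points of a band are adjacent, by Lemma~\ref{lem:cover} and $\omega_0\ll\eta$. So the components are the bands. Neighbourhoods are intervals and $S$ is increasing. Hence the order by $z_t$ is an arrangement as in Step 1, and that step finds it up to reversal.

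\emph{Twins.} There is $\beta>0$ such that every $z$ in a band $[u,v]$ satisfies $S(z)<v-\beta$ or $S^{-1}(z)>u+\beta$. For $n\ge2$ this follows from the choice of $p_0$. For $n=1$, choose $\beta$ with $\mu([u+\beta,v-\beta])>3/4$. If both inequalities failed, the intervals $[S^{-1}(z),z]$ and $[z,S(z)]$ would hold three quarters of the orbit. All points within either interval are adjacent, so this would force $RR\ge9/32>1/4$.

Suppose now that $z<w$ are twins with $w-z>C\omega_0$. In the first case, $(S(z),S(w)]$ meets the band in an interval longer than $\omega_0$. In the second case, so does $[S^{-1}(z),S^{-1}(w))$. By Lemma~\ref{lem:cover}, that interval contains an orbit point. This point is adjacent to exactly one of $z$ and $w$, a contradiction.

\emph{Fold.} Each time considered in Step 2 has $z_t$ within $2\omega$ of an end of its band. The preimages in the attractor of these ends are again ends of bands, except that the preimage of $c$ is $0$. By the ergodic theorem, a predecessor near an end has depth $o(T)$, while one near $0$ has depth at least $bT$. So $t_0$ lies at the left end of $B_0$, and $|z_{t_0-1}|\le\sqrt{2\omega}$. This proves the lemma for $n=1$.

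\emph{Several bands.} Let $\sigma(z)=\int_0^z\sqrt{1+4u^2}\,du$ be arc length. An edge spans an arc of at most $\eta(1+C\eta^2)$. By Lemma~\ref{lem:cover}, one can always advance towards a target in the same band by an arc of at least $\eta-C\omega_0$, or else reach it. Since $\omega_0\ll\eta^2$, within a band we get
\[
d(i,j)=|\sigma(z_i)-\sigma(z_j)|/\eta+O(1).
\]
Hence $H$ is of order $1/\eta$, and $|\sigma(z_{i_a})|=\eta(ah+O(1))$.

Put $s=\sigma(z)$ and $g_2=\sqrt{1+4c^2}$. From $z^2=s^2-\frac43s^4+O(s^6)$ we obtain
\[
\sigma(c+z^2)-\sigma(c)=g_2s^2+g_4s^4+O(s^6),\qquad g_4=-\tfrac43g_2+2c/g_2 .
\]
Therefore
\[
y_a=g_2\eta a^2h^2+g_4\eta^3a^4h^4+O(\eta^5h^6+\eta h+1).
\]
As $\eta\to0$, we have $\eta h\to0$ and $\eta^3h^4\to\infty$. The ratio in Eq.~(\ref{eq:pilot}) thus tends to $g_4/g_2^3=\Gamma(c)$, uniformly in large $T$. Both terms of $\Gamma$ are strictly decreasing on $[-2,-\frac34]$, so $\tilde c\to c$.

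For small $p_0$, it follows that $\xi_j(\tilde c)$ has the sign of $\xi_j(c)\in B_j$ for all $j\le n-2$. This sign is also the orientation of $P:B_j\to B_{j+1}$. So Step 3 assigns all signs and orientations correctly, and the bound on $z_{t_0-1}$ settles the signs on $Z_{n-1}$.
\end{proof}

\section{Upper bounds for the logistic map}\label{app:upper}

The next lemma compares perturbations of the state with perturbations of the parameter. Its first part is a distortion estimate of the kind used in parameter exclusion \cite{BC,Gao}.

\begin{lemma}\label{lem:sep}
Let $(z_t)$ be an orbit in $I$ with $|z_t|\ge b(t+1)^{-2}$. Write
\[
D_t=D_t(z_0),\qquad G_t=\sum_{j<t}\frac{|D_j|}{|z_j|},\qquad v(z_0)=\sum_{j\ge1}\frac1{D_j}.
\]
Let $(z_t')$ be an orbit of $z^2+c+\delta$ in the invariant interval of that map. Put $\Delta_t=z_t'-z_t$ and $Y=|\Delta_0|+|\delta|\sum_{j\ge1}|D_j|^{-1}$.

(a) If $YG_t\le1/4$, then $|\Delta_j|\le2Y|D_j|\le|z_j|/2$ for all $j<t$.

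(b) Suppose that $\Delta_0=a\delta+o(\delta)$ as $\delta\to0$, with $a+v(z_0)\ne0$. For small $\delta\ne0$ there is $N=N(|\delta|)\le C\ln(1/|\delta|)$ such that
\[
|\delta|G_N\le N^C,\qquad |\delta||D_N|\ge N^{-C},
\]
and $z_tz_t'\le0$ for some $t$ with $b\ln(1/|\delta|)\le t<N$.
\end{lemma}

\begin{proof}
By (F2), $|D_t/D_j|\ge b\Lambda^{t-j}t^{-2}$ for $j<t$. So the series converge absolutely, $\ln G_t$ is of order $t$, and
\begin{equation}\label{eq:G}
|D_{t-1}|/2\le G_t\le Ct^4|D_t| .
\end{equation}
The recursion $\Delta_{t+1}=2z_t\Delta_t+\Delta_t^2+\delta$ shows that $y_t=\Delta_t/D_t$ satisfies
\begin{equation}\label{eq:y}
y_t=\Delta_0+\delta\sum_{j=1}^t\frac1{D_j}+\sum_{j<t}\frac{y_j^2D_j}{2z_j}.
\end{equation}
If $YG_t\le1/4$, induction gives $|y_j|\le2Y$ for $j\le t$, and the last sum is at most $2Y^2G_t$ in modulus. Since $|D_j|\le G_t|z_j|$ for $j<t$, part (a) follows.

For (b), note that $Y\le C|\delta|$. Fix a small $\alpha>0$, and let $\nu$ be the largest integer with $|\delta|G_\nu\le\alpha$. It is of order $\ln(1/|\delta|)$. Equation~(\ref{eq:y}) gives $|y_\nu|\ge|a+v(z_0)||\delta|/2$. Equation~(\ref{eq:G}) and $|P'|\le4$ give $\alpha<|\delta|G_{\nu+1}\le C\nu^4|\delta||D_\nu|$. Hence $|\Delta_\nu|\ge\ell:=b\nu^{-4}$.

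Put $m=\lceil C_1\ln\nu\rceil$ and $N=\nu+m$, with $C_1$ large. Equation~(\ref{eq:G}) yields
\[
|\delta|G_N\le CN^44^m|\delta|G_\nu\le N^C,\qquad \alpha<|\delta|G_N\le CN^4|\delta||D_N| ,
\]
which are the two stated bounds.

Suppose that $z_tz_t'>0$ for all $\nu\le t<N$, and let $J_t$ be the interval between $z_t$ and $z_t'$. The set $J_\nu\cap I$ has length at least $\ell/2$. Put $u=b\ell/m$ with $b$ small. By (F3), the set
\[
E=\{w\in J_\nu\cap I:|P^j(w)|\ge u\text{ for all }j<m\}
\]
has measure at least $\ell/4$. Since $0\notin J_t$, the image $P(J_t)$ lies within $|\delta|$ of $J_{t+1}$. By induction, $\dist(P^j(w),J_{\nu+j})\le4^j|\delta|$ for $w\in E$ and $j<m$. This distance is less than $u$, because $|\delta|$ is exponentially small in $\nu$.

So $P^j(w)$ has the sign of $z_{\nu+j}$ for all $j<m$, and $P^m$ is injective on $E$. Then (F2) gives
\[
4\ge|P^m(E)|\ge b\,\ell\,u\,\Lambda^m\ge b\,\nu^{-8}\Lambda^m/m,
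\]
which is false for large $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\delta=(\ln T)^{A'}/T^2$. Apply Lemma~\ref{lem:sep}(b) to the orbits of the critical values $c$ and $c\pm\delta$. Here $a=1$, and the hypotheses hold by (F1) and (F5). We obtain $N\le C\ln T$ such that the kneading sequences of $c\pm\delta$ differ from that of $c$ within the first $N$ terms. Moreover, $G_N\le T^2(\ln T)^{C-A'}$ with $C$ independent of $A'$.

Let $t^*$ minimise $z_t$ over the $t\in Z_0$ with $L_0<t<T-L$. Lemma~\ref{lem:cover} provides a point within $\omega_0$ of $0$, so $0\le z_{t^*}-c\le\omega_0^2$. Choose $A'=C+7$, so that $\omega_0^2G_N\to0$. Lemma~\ref{lem:sep}(a), with unchanged parameter, gives
\begin{equation}\label{eq:follow}
|z_{t^*+j}-\xi_j|\le2\omega_0^2|D_j(c)|\le|\xi_j|/2\qquad(j<N).
\end{equation}
By (F1), $|\xi_j|\ge b(\ln T)^{-2}\gg\sqrt\omega$ for these $j$.

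Set $\theta_{-1}=1$. We claim that, for $0\le j\le N$, we have $t^*\in\mathcal T_j$, $\hat\theta_{j-1}=\theta_{j-1}(c)$, and
\begin{equation}\label{eq:inv}
0\le\theta_{j-1}(c)\,(z_{t+j}-z_{t^*+j})\le\omega\qquad(t\in\mathcal T_j).
\end{equation}
For $j=0$ this follows from Lemma~\ref{lem:read}. Assume it for some $j<N$. By Eq.~(\ref{eq:follow}), all $z_{t+j}$ with $t\in\mathcal T_j$ have the sign of $\xi_j$ and modulus above $3\sqrt\omega$. Their sign is thus read correctly, so $\hat\theta_j=\theta_j(c)$. On these points $P$ is monotone with orientation $\sgn\xi_j$. Hence $z_{t^*+j+1}$ is extreme in the direction selected in Step 4. So $t^*$ is kept, and every other kept $t$ has $t+j+1$ a twin of $t^*+j+1$. This proves the claim.

The word $\hat\theta$ therefore agrees with the kneading sequence of $c$ in its first $N\le L$ terms. By monotonicity, it lies strictly between the words of $c-\delta$ and $c+\delta$. Thus $|\hat c-c|\le\delta+T^{-3}$, and we may take $A=A'+1$.
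\end{proof}

For a known initial condition, we need a substitute for (F5).

\begin{lemma}\label{lem:trans}
For every $\gamma\ne0$, the set $E=\{z\in I:v(z)=\gamma z\}$ is null.
\end{lemma}

\begin{proof}
For $z\in E$, the chain rule gives $v(P^m(z))=Q_m(z)$, where
\[
Q_m(z)=\gamma zD_m(z)-\sum_{j=1}^m\frac{D_m(z)}{D_j(z)}.
\]
This is a polynomial, and $Q_m(z)/P^m(z)\to2^m\gamma$ as $z\to\infty$ in $\mathbb C$.

If $|E|>0$, then $\mu(P^m(E))>0$ for some $m$, by (F4). By Poincar\'e recurrence, there are $m'>m$ and infinitely many pairs $(z,w)\in E^2$ with $P^{m'}(z)=P^m(w)$. These pairs also satisfy $Q_{m'}(z)=Q_m(w)$. Along any unbounded sequence of complex solutions of the first equation, $Q_{m'}(z)/Q_m(w)\to2^{m'-m}\ne1$. The two equations thus define a bounded algebraic subset of $\mathbb C^2$. Such a set is finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
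We keep the notation of the proof of Theorem~\ref{thm:upper}. Since $t_1\in\mathcal T_j$ for all $j$,
\[
\omega\ge|z_{t_1+N}-z_{t^*+N}|=|z_{t_1}-z_{t^*}|\prod_{j<N}|z_{t_1+j}+z_{t^*+j}| .
\]
By Eqs.~(\ref{eq:follow}) and (\ref{eq:inv}), the product equals $|D_N(c)|\,[1+O(\omega N^3+\omega_0^2G_N)]$. It exceeds $T$ by Lemma~\ref{lem:sep}(b). Hence $z_{t_1}-c\le\omega_0^2+\omega/T$, and $|z_{t_1-1}|\le2\omega$. So Step 6 reads the sign of $z_t$ correctly whenever $|z_t|>3\omega$.

By (F3) and the Borel--Cantelli lemma, almost every orbit satisfies $|z_t|\ge b/[(t+1)\ln^2(t+2)]$ for all $t$. For $t\le T/(\ln T)^6$, this is at least $b(\ln T)^4/T>3\omega$. All signs used in Step 6 are therefore correct, and the true $r$ is one of the allowed choices.

Let $r'\ne r$ be another allowed choice, and let $\delta=c(r')-c(r)=O(T^{-3/2})$. The initial points differ by
\[
\Delta_0=(r'-r)z_0/r=-\gamma z_0\delta+O(\delta^2),\qquad\gamma=\frac2{r(r-1)} .
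\]
By Lemma~\ref{lem:trans}, Lemma~\ref{lem:sep}(b) applies for almost every $z_0$. It gives a disagreement of signs at a time $t$ with $L_0\le b\ln(1/|\delta|)\le t\le C\ln(1/|\delta|)$. This time must exceed $T/(\ln T)^6$. Hence $|\delta|\le\exp[-bT/(\ln T)^6]$, which proves the upper bound.

For the converse, the squared distances are polynomials in $r$ of degree below $2^{T+1}$. Their order changes at no more than $T^42^{T+1}$ values of $r$. Away from these values, there are at most $T^42^{T+1}+1$ different plots. The set on which a given estimator has error at most $3^{-T}$ thus has measure $O(T^4(2/3)^T)$. This is summable, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Limits of inference for the logistic map}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We construct many parameters with the same plot. Write $h=h_T$, $\delta_0=1/(hT^2\ln T)$ and $J=\lfloor\sqrt h\rfloor$. Define
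\[
W_t=\sum_{j=1}^{T-t}\frac1{|D_j(z_t)|},\qquad\text{so that}\quad W_T=0,\quad 1+W_{t+1}=2|z_t|W_t .
\]

\emph{Typical orbits.} Fix a chaotic $r$. By (F2), $W_t\le C\sum_{i<T-t}\Lambda^{-i}/|z_{t+i}|$. Hence $\sum_tW_t\le C\sum_t|z_t|^{-1}$ and $\sum_tW_t/|z_t|\le C\sum_tz_t^{-2}$, with all sums over $t<T$.

By (F3), $\min_{t<T}|z_t|\ge1/(T\ln T)$ with probability tending to $1$. On this event, (F3) bounds the expectations of $|z_t|^{-1}$ and $z_t^{-2}$ by $C\ln T$ and $CT\ln T$. Markov's inequality shows that, with probability tending to $1$,
\begin{equation}\label{eq:good}
\sum_{t<T}W_t\le h^{1/4}T\ln T,\qquad\sum_{t<T}\frac{W_t}{|z_t|}\le h^{1/4}T^2\ln T,\qquad|z_0|\le\frac r2-T^{-1/2},\qquad r\le4-\frac1T .
\end{equation}
By dominated convergence, the same holds for random $r$. From now on, constants are absolute.

\emph{Shadowing.} Assume Eq.~(\ref{eq:good}). For $0\le j<J$, put $r'=r+3j\delta_0$ and $\delta=c(r')-c(r)$. Then $|\delta|\le\delta_1:=5h^{-1/2}/(T^2\ln T)$. Define backwards
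\[
z_T'=z_T,\qquad z_t'=z_t\sqrt{1+u_t},\qquad u_t=\frac{\Delta_{t+1}-\delta}{z_t^2},\qquad\Delta_t=z_t'-z_t .
\]
This is an orbit of $z^2+c+\delta$ with the same signs as $(z_t)$. For large $T$ we have $4|\delta|\sum_tW_t/|z_t|\le1/2$. Using $|\sqrt{1+u}-1|\le\frac12|u|(1+|u|)$ for $|u|\le1$, backward induction gives
\[
|u_t|\le\frac{4|\delta|W_t}{|z_t|},\qquad|\Delta_t|\le|\delta|W_t\prod_{s=t}^{T-1}(1+|u_s|)\le2|\delta|W_t .
\]
In particular, the square roots exist. Also $|\Delta_0|<T^{-1/2}$, so $x_0'=\frac12-z_0'/r'$ lies in $[0,1]$.

For all $J$ shifts at once, the distance between the states at times $s$ and $t$ moves by at most $C\delta_1(1+W_s+W_t)$. The thresholds for which some pixel changes therefore have measure at most $C\delta_1(T^2+T\sum_tW_t)\le Ch^{-1/4}$. Call $(r,x_0,\varepsilon)$ \emph{good} if Eq.~(\ref{eq:good}) holds and no pixel changes. Good triples have probability tending to $1$.

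\emph{Counting.} The map $\Phi_j(r,x_0,\varepsilon)=(r',x_0',\varepsilon)$ is injective on good triples, since the signs and the final point determine the original orbit. Its Jacobian is $(r/r')\prod_{t<T}z_t/z_t'\ge1/2$.

Let $\mathcal A$ be the set of good triples with $|r^*_T-r|\le\delta_0$. On $\Phi_j(\mathcal A)$ the estimate is unchanged, so $r'-r^*_T$ is within $\delta_0$ of $3j\delta_0$. The $J$ sets $\Phi_j(\mathcal A)$ are thus disjoint subsets of $[3,4]\times[0,1]\times[\varepsilon_1,\varepsilon_2]$. Hence $|\mathcal A|\le2(\varepsilon_2-\varepsilon_1)/J\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $a_0,\dots,a_{n-1}$ be the cycle, labelled so that $z_{nl}\to a_0$, and let $\lambda$ be its multiplier. We discard the null set where $\lambda=0$ or the orbit lands exactly on the cycle. Koenigs linearisation gives $z_{i+nl}=\varphi_i(\beta\lambda^l)$ for large $l$. Here $\varphi_i$ is analytic, $\varphi_i(0)=a_i$, $\varphi_i'(0)=\prod_{j<i}2a_j$ and $\beta\ne0$, and all these quantities depend continuously on $(r,x_0)$. Uniformly near $(r,x_0)$ and in $j\ge1$,
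\begin{equation}\label{eq:cluster}
\rho(z_{i+nl},z_{i+n(l+j)})=|\beta|\,\gamma_i\,|\lambda|^l(1-\lambda^j)\,[1+O(|\lambda|^l)],\qquad\gamma_i=|\varphi_i'(0)|\sqrt{1+4a_i^2}.
\end{equation}

For small $\alpha>0$, the pairs of times that exceed $\alpha T$ and are congruent modulo $n$ make up a limiting fraction $(1-\alpha)^2/n>p$ of all pairs. So the threshold tends to zero, uniformly near $(r,x_0)$. For any fixed $l_0$ and large $T$, every recurrent pair of distinct times is therefore of the form in Eq.~(\ref{eq:cluster}), with $l\ge l_0$. It suffices to show that the order of these distances is locally constant for some $l_0$.

For the same $(i,l)$, the distances increase with $1-\lambda^j$. Their order then depends only on the sign of $\lambda$. For $(i,l)\ne(i',l')$, the ratio of two distances is $1+O(|\lambda|^{l_0})$ times
\[
F=\frac{\gamma_i}{\gamma_{i'}}\,|\lambda|^{m}\,\frac{1-\lambda^j}{1-\lambda^{j'}},\qquad m=l-l' .
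\]
We also allow $j=\infty$ or $j'=\infty$, with $\lambda^\infty=0$.

Each $F^2$ is an algebraic function of $c$, and none is identically $1$. If $i=i'$, it is a rational function of the non-constant $\lambda$, of order $2m\ne0$ at $\lambda=0$. If $i\ne i'$, continue it to $c=\infty$, where every periodic point has modulus asymptotic to $|c|^{1/2}$. There $|\gamma_i^2|$ grows like $|c|^{i+1}$ and $|\lambda^2|$ like $|c|^n$. So $|F^2|$ behaves like $|c|^s$ with $s\equiv i-i'\not\equiv0\pmod n$.

Outside a countable set of $r$, therefore, no $F$ equals $1$. For bounded $m$ these functions form a compact equicontinuous family, and for large $|m|$ they are near $0$ or $\infty$. Hence they all stay uniformly away from $1$ on a connected neighbourhood $\mathcal U$. For large $l_0$, the order of the distances is constant on $\mathcal U$.

On $\mathcal U$, an estimator eventually returns one and the same sequence, which has at most one limit. Countably many such neighbourhoods cover almost all the pairs in question.
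\end{proof}

\section{Convergence for the standard map}\label{app:std}

\begin{proof}[Proof of Theorem~\ref{thm:std}]
Almost every chaotic orbit is typical for the normalised area $\mu$ on an ergodic component $E$ of positive area. For large $T$, the threshold lies in an interval $[\varepsilon_-(p),C\sqrt p\,]$ with $\varepsilon_-(p)>0$. The upper bound follows from $RR\ge b\varepsilon^2$, by the argument for Eq.~(\ref{eq:small}). We use the torus distance. The distance in the square alters $\chi_t$ only for a limiting fraction $O(\sqrt p)$ of the times, which does not affect the argument.

\emph{Overlaps.} Let $B(U,\varepsilon)$ be the disc around $U$, and put
\[
\chi^\varepsilon(U)=\frac{\mu\big(B(U,\varepsilon)\cap f^{-1}B(fU,\varepsilon)\big)}{\mu(B(U,\varepsilon))}.
\]
These sets have null boundaries, and $(U,\varepsilon)$ ranges over a compact set. They can thus be enclosed between finitely many inner and outer approximations of nearly equal measure, so their empirical frequencies converge uniformly. The denominator is bounded below on the support of $\mu$. Hence $\max_t|\chi_t-\chi^\varepsilon(U_t)|\to0$ as $T\to\infty$.

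At a Lebesgue density point $U=(q,\cdot)$ of $E$, the limit of $\chi^\varepsilon(U)$ as $\varepsilon\to0$ is the fraction of the unit disc that $Df(U)$ maps into the unit disc. Let $s\ge1$ and $1/s$ be the singular values of
\[
Df=\begin{pmatrix}1+a&1\\a&1\end{pmatrix},\qquad a=k\cos q .
\]
The unit circle meets its preimage at the angle $\arctan s$ from the short axis. In each quadrant, the intersection consists of a circular sector and an elliptic sector, each of area $\frac12\arctan(1/s)$. The fraction is therefore $\frac4\pi\arctan(1/s)$. Since $s^2+s^{-2}=2a^2+2a+3$, we have $(s+1/s)^2=2(a+\frac12)^2+\frac92$, and the fraction equals $g_k(q)$.

The ergodic theorem and bounded convergence now give
\[
\limsup_{T\to\infty}\frac1T\sum_t|\chi_t-g_k(q_t)|\le\int\sup_{\varepsilon\le C\sqrt p}|\chi^\varepsilon-g_k|\,d\mu\longrightarrow0\qquad(p\to0).
\]
The distance to a set is $1$-Lipschitz, and $\Sigma_{k'}$ depends continuously on $k'$. In the iterated limit, the objective in Eq.~(\ref{eq:obj}) thus converges, uniformly on $\mathcal K$, to the continuous function
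\[
\Phi(k')=\int\dist\big((g_k(q_{-1}),g_k(q_0),g_k(q_1)),\Sigma_{k'}\big)\,d\mu .
\]
Orbits satisfy $q_1+q_{-1}=2q_0+k\sin q_0$ modulo $2\pi$, so $\Phi(k)=0$. It remains to show that there is no other zero.

\emph{Uniqueness.} Suppose that $\Phi(k')=0$. Note that $g_k(q)$ is a strictly decreasing function of $|k\cos q+\frac12|$, and that $(q_{-1},q_0)$ are area-preserving coordinates. On a set of positive area, there are then angles $q_{-1}',q_0',q_1'$ with
\[
k'\cos q_i'+\tfrac12=\pm\big(k\cos q_i+\tfrac12\big),\qquad q_1'+q_{-1}'=2q_0'+k'\sin q_0'\pmod{2\pi}.
\]
Apart from finitely many values of $q_i$, each $q_i'$ is given by one of finitely many local analytic branches $\varphi_i(q_i)$. For one choice of branches, the second relation holds on a set of positive area, and hence on an open set.

Differentiating it in $q_{-1}$ at fixed $q_0$ gives $\varphi_{-1}'(q_{-1})=\varphi_1'(q_1)$. Where $2+k\cos q_0\ne0$, the angles $q_{-1}$ and $q_1$ are independent coordinates. So $\varphi_{-1}$ is affine, say $\varphi_{-1}(q)=\alpha q+\beta$. By analyticity,
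\[
k'\cos(\alpha q+\beta)+\tfrac12=\pm\big(k\cos q+\tfrac12\big)\qquad\text{for all real }q .
\]
The right-hand side is not constant, so $\alpha\ne0$. Comparing mean values forces the plus sign, and comparing amplitudes gives $k'=k$.
\end{proof}

\end{document}
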